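\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\nto}{\nrightarrow}

\begin{document}
\title{On the Structure and Recognition of Interval Nest Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is an \emph{interval nest digraph} if each vertex $u$ can be given two intervals $T_u\subseteq S_u$ so that $(u,v)$ is an arc exactly when $S_u$ meets $T_v$. This class, introduced by Prisner in 1994 and also studied under the name \emph{totally bounded bitolerance digraphs}, contains both the interval graphs and the interval catch digraphs. No polynomial-time recognition algorithm for it has been known. We prove that a reflexive digraph is an interval nest digraph if and only if it contains no \emph{odd asteroid}, a directed counterpart of Gallai's obstructions for cocomparability graphs. From the proof we obtain an $O(n^2)$ time algorithm that recognizes the class and constructs a representation. This running time is optimal when the input is an adjacency matrix. A variant running in $O(n(n+m))$ time returns either a representation or an odd asteroid.

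The recognition problem was listed as open by Francis, Hell and Jacob. We also settle their question on absorbing sets in directed umbrella-free digraphs, the directed analogue of cocomparability graphs. Unlike its undirected counterpart, this problem is NP-complete and W[2]-hard, even when the digraph is acyclic and an umbrella-free ordering is supplied.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{interval representation} of a digraph $G$ gives each vertex $u$ two closed intervals $S_u$ and $T_u$, in such a way that $(u,v)\in E(G)$ exactly when $S_u\cap T_v\neq\emptyset$. Digraphs with such a representation are \emph{interval digraphs}~\cite{DSRW}. The representation is a \emph{nest representation} if $T_u\subseteq S_u$ for all $u$, and then $G$ is an \emph{interval nest digraph}~\cite{Prisner94}. Such a digraph is \emph{reflexive}, that is, it has a loop at every vertex. Taking $T_u=S_u$ gives the interval graphs. Taking each $T_u$ to be a point of $S_u$ gives the \emph{interval catch digraphs}.

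Prisner~\cite{Prisner94} showed that several NP-hard problems become easy on a digraph that comes with a nest representation. Francis, Hell and Jacob~\cite{FHJ} later gave linear-time algorithms for kernels and minimum absorbing sets on all reflexive interval digraphs, again starting from a representation. How to decide whether a nest representation exists has remained unknown. In the conclusion of~\cite{FHJ}, interval nest digraphs are set against the catch, point, chronological and adjusted interval digraphs, all of which have efficient recognition algorithms. An algorithm for general interval digraphs does not answer the question, because the representation it returns need not be nested.
\medskip

\noindent\textbf{Our results.} We characterize interval nest digraphs as the reflexive digraphs without odd asteroids (Theorem~\ref{thm:char}). We then show that the class can be recognized, and a nest representation found, in $O(n^2)$ time (Theorem~\ref{thm:quadratic}). A certifying algorithm that uses only sorting and graph search runs in $O(n(n+m))$ time (Theorem~\ref{thm:certifying}).

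The idea is as follows. For each pair $(x,y)$ that is not an arc, one has to decide whether $S_x$ lies to the left or to the right of $T_y$. Some constraints on these decisions involve only two pairs at a time, and they form a system of parity equations. Others involve three or more pairs, and an arbitrary solution of the parity equations may violate them. We prove that one particular solution, selected using the out-degrees of the vertices, satisfies all of them.
\medskip

A vertex ordering of a digraph is a \emph{directed umbrella-free ordering}, or \emph{DUF-ordering}, if for all $a<b<c$ the arc $(a,c)$ forces $(a,b)$ or $(b,c)$, and the arc $(c,a)$ forces $(c,b)$ or $(b,a)$. Digraphs with such an ordering are \emph{DUF-digraphs}~\cite{FHJ}. They include the reflexive interval digraphs, and the symmetric ones correspond to the cocomparability graphs. A set $A$ of vertices is \emph{absorbing} if each vertex outside $A$ has an out-neighbour in $A$, and {\sc Absorbing-Set} asks for a smallest such set. This problem is polynomial on reflexive interval digraphs with a given representation~\cite{FHJ} and on cocomparability graphs~\cite{KS}. Its complexity on DUF-digraphs was left open in~\cite{FHJ}.
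\medskip

\noindent\textbf{Our results.} We show that {\sc Absorbing-Set} is NP-complete and W[2]-hard on DUF-digraphs and on reflexive DUF-digraphs, even with the ordering given (Theorem~\ref{thm:duf}). It was also suggested in~\cite{FHJ} that reflexive interval digraphs might be simpler to recognize than general interval digraphs. We observe that the two problems are equivalent (Observation~\ref{obs:bigraph}).
\medskip

\noindent\textbf{Outline of the paper.} The rest of this section discusses earlier work and fixes notation. Section~\ref{sec:char} proves the characterization, and Section~\ref{sec:alg} turns it into algorithms. Section~\ref{sec:hard} deals with the larger classes. Section~\ref{sec:conc} lists what remains open.

\subsection{Literature survey}

Das, Sen, Roy and West~\cite{DSRW} proved that a digraph is an interval digraph exactly when its non-arcs can be partitioned into two Ferrers relations. Recognition algorithms for interval digraphs and interval bigraphs were published by M\"uller~\cite{Muller} and Rafiey~\cite{Rafiey}; we do not use them. Among the subclasses, forbidden structures and recognition algorithms are known for interval catch digraphs~\cite{Prisner89}, chronological interval digraphs~\cite{DFHH} and adjusted interval digraphs~\cite{FHHR,Takaoka}. Bogart and Trenk~\cite{BT} arrived at interval nest digraphs from tolerance models and called them totally bounded bitolerance digraphs. The closest work to ours is that of Alcantar, Bonomo, Dur\'an and Pardal~\cite{ABDP}. They characterize the class by the existence of a vertex ordering that avoids certain patterns on at most four vertices. Such an ordering certifies membership, but the characterization does not by itself say how to find one, or what prevents one from existing.

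Our proof adapts several known ideas. Odd asteroids for undirected graphs, and the principle that a directed triangle persists along a forcing class, are due to Gallai~\cite{Gallai}; the former generalize the asteroidal triples of Lekkerkerker and Boland~\cite{LB}. Similar obstructions are the invertible pairs of Feder, Hell, Huang and Rafiey~\cite{FHHR} and McConnell's odd cycles for the consecutive-ones property~\cite{McConnell}. Takaoka~\cite{Takaoka} uses a triangle lemma to recognize adjusted interval digraphs. The relation that we call conflict is the one used by Cogis~\cite{Cogis} for Ferrers dimension two. Orienting each forcing class by its first member is the lexicographic method of Hell and Huang~\cite{HH}. In our setting the triangle lemma is available for only two of the three sides of a triangle, and the numbering of the vertices has to be chosen to compensate for this (Lemmas~\ref{lem:shape} and~\ref{lem:normal}).

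\subsection{Notation}

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ arcs other than loops. We write $x\to y$ if $(x,y)\in E$. Otherwise we write $x\nto y$ and call $(x,y)$ a \emph{non-arc}. Distinct vertices $x,y$ are \emph{adjacent} if $x\to y$ or $y\to x$. We put $N^+(v)=\{y: v\to y\}$ and $N^-(v)=\{x: x\to v\}$; in a reflexive digraph both sets contain $v$. The left and right endpoints of an interval $I$ are $l(I)$ and $r(I)$. A relation $F\subseteq V\times V$ is a \emph{Ferrers relation} if the sets $F(x)=\{y:(x,y)\in F\}$ form a chain under inclusion.

\section{Forbidden structure characterization}\label{sec:char}

Throughout this section, $G=(V,E)$ is a reflexive digraph.

\begin{definition}[Avoiding walk]
A vertex $y$ \emph{covers} a vertex $v$ if $y\to v$ and $N^-(v)\subseteq N^-(y)$. A \emph{$v$-avoiding walk} from $y_0$ to $y_k$ is a sequence $y_0,x_1,y_1,\dots,x_k,y_k$ of vertices, not necessarily distinct, with $k\geq 1$, such that no $y_i$ covers $v$ and
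\[
x_i\to y_{i-1},\qquad x_i\to y_i,\qquad x_i\nto v\qquad (1\leq i\leq k).
\]
For $y,z\in V\setminus\{v\}$, we write $y\sim_v z$ if $y=z$ or there is a $v$-avoiding walk from $y$ to $z$.
\end{definition}

Every vertex covers itself, and $\sim_v$ is an equivalence relation on $V\setminus\{v\}$. In a nest representation, $T_v\subseteq T_y$ implies that $y$ covers $v$.

\begin{definition}[Odd asteroid]
An \emph{odd asteroid} is a cyclic sequence $w_1,\dots,w_k$ of vertices, with $k\geq 3$ odd, in which consecutive vertices are distinct and $w_{i-1}\sim_{w_i}w_{i+1}$ for all $i$ (indices modulo $k$).
\end{definition}

For example, consider the symmetric reflexive cycle on $1,2,3,4$. No vertex covers another, and the walks $1,4,3$ and $2,3,3$ and $1,1,2$ avoid $2$, $1$ and $3$ respectively. So $1,2,3$ is an odd asteroid. Likewise, in the reflexive star with three arcs directed into its centre, the three leaves form an odd asteroid.

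\begin{definition}[Signing]
Two non-arcs $(x,y)$ and $(x',y')$ \emph{conflict} if $x\to y'$ and $x'\to y$. They \emph{agree} if $y=y'$ and $x,x'$ are adjacent. A \emph{signing} of $G$ is a map $\sigma$ from the non-arcs to $\{+,-\}$ that gives opposite signs to conflicting non-arcs and equal signs to agreeing non-arcs. A \emph{class} is a connected component of the graph on the non-arcs whose edges are the conflicts and the agreements.
\end{definition}

The intended meaning of $\sigma(x,y)=+$ is that $S_x$ lies to the left of $T_y$. Whenever we write $\sigma(x,y)=s$, we also assert that $(x,y)$ is a non-arc. Reversing all signs in one class turns a signing into another signing.

\begin{theorem}\label{thm:char}
The following are equivalent for a reflexive digraph $G$.
\begin{enumerate}
\item $G$ is an interval nest digraph.
\item $V$ has a linear ordering in which $y$ and $z$ are on the same side of $v$ whenever $y\sim_v z$.
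\item $G$ has no odd asteroid.
\item $G$ has a signing.
\end{enumerate}
\end{theorem}

We first prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. The main step, $(4)\Rightarrow(1)$, occupies Sections~\ref{sec:trans} and~\ref{sec:rep}.

\subsection{Odd asteroids and signings}

\begin{lemma}\label{lem:easy}
In Theorem~\ref{thm:char}, $(1)\Rightarrow(2)\Rightarrow(3)$.
\end{lemma}
\begin{proof}
Take a nest representation and order the vertices by $l(T_v)$, breaking ties arbitrarily. Let $y_0,x_1,\dots,x_k,y_k$ be a $v$-avoiding walk. Each $S_{x_i}$ lies entirely to the left or entirely to the right of $T_v$, and no $T_{y_i}$ contains $T_v$. Hence no $T_{y_i}$ meets intervals on both sides of $T_v$, and so all the $S_{x_i}$ lie on the same side. If they lie on the left, then $l(T_{y_i})<l(T_v)$ for all $i$. If they lie on the right, then $r(T_{y_i})>r(T_v)$, and $T_v\not\subseteq T_{y_i}$ gives $l(T_{y_i})>l(T_v)$ for all $i$. This proves (2).

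Given an ordering as in (2), each term of an odd asteroid is either smaller than both of its neighbours in the sequence or larger than both. The two kinds of terms alternate, which is impossible in a cyclic sequence of odd length.
\end{proof}

The \emph{pair graph} $\Phi$ of $G$ is the undirected graph whose vertices are the ordered pairs of distinct vertices of $G$, with an edge between $(y,v)$ and $(v,z)$ whenever $y\sim_v z$. In particular, $(y,v)$ is always joined to $(v,y)$. Every non-arc is a vertex of $\Phi$.

\begin{lemma}\label{lem:phi}
An odd cycle of $\Phi$ yields an odd asteroid. If $\Phi$ has a proper colouring $c$ with colours $+$ and $-$, then the restriction of $c$ to the non-arcs is a signing. In particular, $(3)\Rightarrow(4)$. Moreover, each class lies in one component of $\Phi$.
\end{lemma}
\begin{proof}
Call a step from $(y,v)$ to $(v,z)$ with $y\sim_v z$ a forward step. The opposite step can be replaced by the three forward steps $(v,z),(z,v),(v,y),(y,v)$. So an odd cycle gives a closed walk $(w_1,w_2),(w_2,w_3),\dots,(w_k,w_1)$ consisting of an odd number of forward steps. Then $w_1,\dots,w_k$ is an odd asteroid.

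For $y\sim_v z$, the pairs $(y,v)$ and $(z,v)$ have the common neighbour $(v,z)$. Suppose that $(x,y)$ and $(x',y)$ agree, say with $x\to x'$. Neither $x$ nor $x'$ covers $y$, so $x,x,x'$ is a $y$-avoiding walk. Thus the two non-arcs are joined by a walk of even length in $\Phi$.

Suppose that $(x,y)$ and $(x',y')$ conflict. Then $y'$ does not cover $y$, since $x'\to y$ and $x'\nto y'$. So $x,x,y'$ is a $y$-avoiding walk and $x\sim_y y'$. Symmetrically, $x'\sim_{y'}y$. Hence $(x,y),(y,y'),(y',x'),(x',y')$ is a walk of length three in $\Phi$. The remaining assertions follow.
\end{proof}

\subsection{Transitive signings}\label{sec:trans}

Let $\sigma$ be a signing. We use the following consequences of the definition repeatedly.

\begin{observation}\label{obs:basic}\mbox{}
\begin{enumerate}
\item[(a)] If $\sigma(x,u)=\sigma(u,y)$, then $x\nto y$.
\item[(b)] If $x$ and $y$ are distinct and non-adjacent, then $\sigma(y,x)=-\sigma(x,y)$.
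\item[(c)] If $\sigma(x,y)=-\sigma(z,y)$, then $x$ and $z$ are distinct and non-adjacent.
\end{enumerate}
\end{observation}
\begin{proof}
If $x\to y$, then non-arcs $(x,u)$ and $(u,y)$ conflict, because $u\to u$. This gives (a), and (b) follows because $x\to x$. Part (c) restates the condition on agreeing non-arcs.
\end{proof}

A \emph{twist} is a triple $(x,u,y)$ such that $\sigma(x,u)=\sigma(u,y)=s$ and $\sigma(x,y)=-s$ for some sign $s$. We call $\sigma$ \emph{transitive} if it has no twist. By Observation~\ref{obs:basic}(a), in a transitive signing $\sigma(x,u)=\sigma(u,y)=s$ implies $\sigma(x,y)=s$.

\begin{lemma}\label{lem:triangle}
If $(x,u,y)$ is a twist and $(x',y')$ is in the class of $(x,y)$, then $(x',u,y')$ is a twist.
\end{lemma}
\begin{proof}
Let $\sigma(x,u)=\sigma(u,y)=s$ and $\sigma(x,y)=-s$. By induction, it suffices to consider a non-arc $(x',y')$ that agrees or conflicts with $(x,y)$.

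Suppose that they agree, so that $y'=y$ and $\sigma(x',y)=-s$. Since $\sigma(u,y)=s$, Observation~\ref{obs:basic}(c) shows that $(x',u)$ is a non-arc. It agrees with $(x,u)$, so its sign is $s$. Thus $(x',u,y)$ is a twist.

Suppose that they conflict, so that $x\to y'$, $x'\to y$ and $\sigma(x',y')=s$. If $x'\to u$, then $(x',y')$ conflicts with $(x,u)$. If $u\to y'$, then $(x',y')$ conflicts with $(u,y)$. Both are impossible, as these three non-arcs have sign $s$. So $(x',u)$ and $(u,y')$ are non-arcs. By Observation~\ref{obs:basic}(a), the arc $x'\to y$ gives $\sigma(x',u)=-\sigma(u,y)=-s$, and the arc $x\to y'$ gives $\sigma(u,y')=-\sigma(x,u)=-s$. Thus $(x',u,y')$ is a twist.
\end{proof}

Lemma~\ref{lem:triangle} concerns only the pair formed by the first and last vertices of a twist. The next lemma shows which other pairs can be brought into that position.

\begin{lemma}\label{lem:shape}
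Let $(x,u,y)$ be a twist. Then $(u,x,y)$ is a twist, and one of the following holds.
\begin{enumerate}
\item[(a)] All six orderings of $x,u,y$ are twists.
\item[(b)] Both $N^+(x)$ and $N^+(u)$ are proper subsets of $N^+(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma(x,u)=\sigma(u,y)=s$ and $\sigma(x,y)=-s$. By Observation~\ref{obs:basic}(c) and (b), the vertices $x$ and $u$ are non-adjacent and $\sigma(u,x)=-s$. Hence $(u,x,y)$ is a twist, and the roles of $x$ and $u$ are symmetric.

If $y\to x$ and $y\nto u$, then $(y,u)$ agrees with $(x,u)$. So $\sigma(y,u)=s=\sigma(u,y)$, contrary to Observation~\ref{obs:basic}(b). By symmetry, $y$ has arcs to both of $x,u$ or to neither.

If it has arcs to neither, then the three vertices are pairwise non-adjacent and $\sigma(y,x)=s$. So the cyclic shift $(u,y,x)$ is a twist. Repeating this shift and the exchange of the first two entries gives (a).

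Now let $y\to x$ and $y\to u$. Suppose that some vertex $w$ has $x\to w$ and $y\nto w$. We apply Observation~\ref{obs:basic}(a) three times. First, $x\to w$ gives $\sigma(y,w)=-\sigma(x,y)=s$. Next, $\sigma(u,y)=\sigma(y,w)$ gives $u\nto w$. The non-arc $(u,w)$ agrees with $(y,w)$, so $\sigma(u,w)=s$. Finally, $\sigma(x,u)=\sigma(u,w)$ gives $x\nto w$, a contradiction. Hence $N^+(x)\subseteq N^+(y)$, and the inclusion is proper since $y\notin N^+(x)$. The same holds for $u$, which gives (b).
\end{proof}

Number the vertices $1,\dots,n$ in order of non-decreasing out-degree. The \emph{weight} of a non-arc $(p,q)$ is $2^p+2^q$. The non-arc is \emph{natural} if $p<q$ and $\sigma(p,q)=+$, or if $p>q$ and $\sigma(p,q)=-$. A signing is \emph{normal} if, in every class, the non-arcs of minimum weight are natural.

Two distinct non-arcs of equal weight have the form $(p,q)$ and $(q,p)$. By Observation~\ref{obs:basic}(b), both or neither of them are natural. So every signing can be made normal by reversing the signs in some of the classes.

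\begin{lemma}\label{lem:normal}
Every normal signing is transitive.
\end{lemma}
\begin{proof}
Suppose not, and choose a twist $(x,u,y)$ minimizing $2^x+2^u+2^y$. We may assume that $y$ is the largest of the three vertices. Indeed, in case (a) of Lemma~\ref{lem:shape} we can reorder them, and in case (b) this holds by the choice of numbering. The non-arcs $(x,y)$ and $(u,y)$ have opposite signs, and $x$ and $u$ can be exchanged. So we may also assume that $\sigma(x,y)=-$.

As $x<y$, the non-arc $(x,y)$ is not natural. Its class therefore contains a non-arc $(x',y')$ of smaller weight. By Lemma~\ref{lem:triangle}, $(x',u,y')$ is a twist, contradicting the choice of $(x,u,y)$.
\end{proof}

\subsection{Constructing the intervals}\label{sec:rep}

Let $\sigma$ now be a transitive signing.

\begin{lemma}\label{lem:ferrers}
If $\sigma(x,y)=\sigma(z,v)=s$, then $\sigma(x,v)=s$ or $\sigma(z,y)=s$.
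\end{lemma}
\begin{proof}
The non-arcs $(x,y)$ and $(z,v)$ do not conflict, so by symmetry we may assume that $x\nto v$. If $\sigma(x,v)=s$, we are done. Otherwise $x$ and $z$ are distinct and non-adjacent by Observation~\ref{obs:basic}(c). We cannot have $\sigma(x,z)=s$, as transitivity would give $\sigma(x,v)=s$. Hence $\sigma(z,x)=s$, and transitivity gives $\sigma(z,y)=s$.
\end{proof}

Define a digraph $\Delta$ on $4n$ symbols $a_u,b_u,c_u,d_u$ ($u\in V$), which will become the endpoints of $S_u=[a_u,d_u]$ and $T_u=[b_u,c_u]$. Its arcs are the following.
\begin{itemize}
\item For each $u\in V$, the arcs $a_ub_u$, $b_uc_u$ and $c_ud_u$.
\item For each $(x,y)\in V\times V$, the arc $d_xb_y$ if $\sigma(x,y)=+$, and the arc $b_yd_x$ in all other cases.
\item For each $(x,y)\in V\times V$, the arc $c_ya_x$ if $\sigma(x,y)=-$, and the arc $a_xc_y$ in all other cases.
\end{itemize}

\begin{lemma}\label{lem:delta}
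The digraph $\Delta$ is acyclic. If each symbol is replaced by its position in a topological ordering of $\Delta$, then the intervals $S_u=[a_u,d_u]$ and $T_u=[b_u,c_u]$ form a nest representation of $G$.
\end{lemma}
\begin{proof}
Call the arcs of the forms $d_xb_y$ and $c_ya_x$ \emph{descending}. All other arcs are \emph{ascending}: they lead to a later letter of the alphabet. Suppose that $C$ is a shortest directed cycle. It contains a descending arc.

If $C$ contains two arcs $d_xb_y$ and $d_zb_v$, then $d_xb_v$ or $d_zb_y$ is an arc by Lemma~\ref{lem:ferrers}, and we get a shorter cycle. The same argument applies to two arcs $c_ya_x$ and $c_va_z$. So $C$ has at most one descending arc of each form.

Suppose that $d_xb_y$ is the only descending arc of $C$. The ascending path from $b_y$ to $d_x$ is either the arc $b_yd_x$, or the path $b_yc_yd_y$ with $y=x$. Both are excluded by $\sigma(x,y)=+$. Similarly, if $c_ya_x$ is the only descending arc, the ascending path is either the arc $a_xc_y$, or the path $a_xb_xc_x$ with $x=y$. Both are excluded by $\sigma(x,y)=-$.

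So $C$ consists of an arc $d_xb_y$, an ascending path from $b_y$ to some $c_v$, an arc $c_va_z$, and an ascending path from $a_z$ to $d_x$. The first of these paths must be the arc $b_yc_y$, so $v=y$. Hence $\sigma(x,y)=+$ and $\sigma(z,y)=-$, and $x,z$ are distinct and non-adjacent. If $\sigma(x,z)=-$, then transitivity gives $\sigma(x,y)=-$, which is false. So $\sigma(x,z)=+$ and $\sigma(z,x)=-$. As $x\neq z$, the only possible ascending paths from $a_z$ to $d_x$ are $a_zb_zd_x$ and $a_zc_xd_x$. The first requires $\sigma(x,z)\neq +$ and the second requires $\sigma(z,x)\neq -$. This contradiction shows that $\Delta$ is acyclic.

In a topological ordering we have $a_u<b_u<c_u<d_u$, so $T_u\subseteq S_u$. If $x\to y$, then $b_y<d_x$ and $a_x<c_y$, so $S_x$ meets $T_y$. If $x\nto y$, then $d_x<b_y$ or $c_y<a_x$, so they are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
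Lemmas~\ref{lem:easy} and~\ref{lem:phi} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $G$ has a signing, then it has a normal one. This signing is transitive by Lemma~\ref{lem:normal}, and Lemma~\ref{lem:delta} gives a nest representation.
\end{proof}

\section{Algorithms for interval nest digraphs}\label{sec:alg}

A digraph with a missing loop is rejected at once, so we continue to assume that $G$ is reflexive. We also assume that its adjacency matrix is available, since it can be built in $O(n^2)$ time.

\subsection{A certifying algorithm}

We first show that the classes can be read off from the pair graph.

\begin{lemma}\label{lem:classes}
Two non-arcs are in the same class if and only if they are in the same component of $\Phi$.
\end{lemma}
\begin{proof}
One direction is part of Lemma~\ref{lem:phi}. For the other, let $y$ and $v$ be distinct vertices. Put $Z(y,v)=\emptyset$ if $y$ covers $v$, and otherwise put
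\[
Z(y,v)=\{(x,v): x\to y,\ x\nto v\}.
\]
Let $Z\{y,v\}=Z(y,v)\cup Z(v,y)$. If $(y,v)$ is a non-arc, then it belongs to $Z\{y,v\}$.

We claim that $Z\{y,v\}$ is contained in one class. This is clear when both parts are non-empty, as each member of one part conflicts with each member of the other. By symmetry, it remains to consider $Z(y,v)\neq\emptyset=Z(v,y)$. Here $N^-(y)\not\subseteq N^-(v)$, so $v$ does not cover $y$. The emptiness of $Z(v,y)$ then means that $N^-(v)\subseteq N^-(y)$. Since $y$ does not cover $v$, we get $y\nto v$. Every member of $Z(y,v)$ now equals or agrees with $(y,v)$, which proves the claim.

Consider an edge of $\Phi$ between $(y,v)$ and $(v,z)$. If $y=z$, then $Z\{y,v\}=Z\{v,z\}$. Otherwise there is a $v$-avoiding walk $y_0,x_1,\dots,x_k,y_k$ from $y$ to $z$, and $(x_i,v)$ lies in both $Z\{y_{i-1},v\}$ and $Z\{y_i,v\}$ for each $i$. So $Z\{y,v\}$ and $Z\{v,z\}$ are non-empty and lie in the same class. The lemma follows by applying this along a path of $\Phi$.
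\end{proof}

\begin{lemma}\label{lem:rest}
Given the partitions defined by $\sim_v$ for all $v\in V$, a nest representation or an odd asteroid can be found in $O(n^2)$ time.
\end{lemma}
\begin{proof}
We build a spanning subgraph $\Phi'$ of $\Phi$. It contains the edge between $(y,v)$ and $(v,y)$ for all distinct $y,v$. In addition, for each $v$ and each block of $\sim_v$, we choose a vertex $z$ in the block and join $(v,z)$ to $(y,v)$ for every $y$ in the block. Then $\Phi'$ has $O(n^2)$ edges. Any edge of $\Phi$, between $(y,v)$ and $(v,y')$ say, can be replaced by the walk $(y,v),(v,z),(y',v),(v,y')$ of length three in $\Phi'$. So $\Phi'$ has the same components and the same proper 2-colourings as $\Phi$.

Search $\Phi'$. If we find an odd cycle, we convert it to an odd asteroid as in Lemma~\ref{lem:phi}. Otherwise we obtain a signing and, by Lemma~\ref{lem:classes}, its classes.

Number the vertices by out-degree. Scan the non-arcs $(p,q)$ in lexicographic order of $(\max\{p,q\},\min\{p,q\})$, which is the order of increasing weight. When a class is met for the first time, reverse its signs if the current non-arc is not natural. The resulting signing is normal. Finally, build $\Delta$, which has $O(n^2)$ arcs, and sort it topologically. By Lemmas~\ref{lem:normal} and~\ref{lem:delta}, this gives a nest representation. Each step takes $O(n^2)$ time.
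\end{proof}

For $X,Y\subseteq V$, let $B[X,Y]$ be the bipartite graph on disjoint copies of $X$ and $Y$ in which $x\in X$ is joined to $y\in Y$ when $x\to y$. Put
\[
X_v=\{x: x\nto v\},\qquad Y_v=\{y: y\text{ does not cover }v\}.
\]
Distinct vertices $y,z$ satisfy $y\sim_v z$ exactly when they belong to $Y_v$ and their copies on that side are in the same component of $B[X_v,Y_v]$.

\begin{theorem}\label{thm:certifying}
Given a reflexive digraph, one can find a nest representation or an odd asteroid in $O(n(n+m))$ time.
\end{theorem}
\begin{proof}
A vertex $y$ can cover $v$ only if $y\to v$, and each such pair is tested in $O(n)$ time. For each $v$, the components of $B[X_v,Y_v]$ are found in $O(n+m)$ time. Now apply Lemma~\ref{lem:rest}.
\end{proof}

\subsection{A quadratic algorithm}

It remains to compute the partitions faster. We use the algorithm of Ma and Spinrad for covering a bipartite graph by two chain subgraphs, stated here in terms of relations.

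\begin{theorem}[\cite{MS}]\label{thm:ms}
Given a relation $D$ on an $n$-element set, one can decide in $O(n^2)$ time whether $D$ is the union of two Ferrers relations (not necessarily disjoint), and find two such relations if it is.
\end{theorem}

The non-arcs of an interval nest digraph form such a union: one relation consists of the pairs with $r(S_x)<l(T_y)$, and the other of the pairs with $r(T_y)<l(S_x)$.

\begin{lemma}\label{lem:sweep}
Suppose that the set of non-arcs of $G$ is given as the union of Ferrers relations $F_1$ and $F_2$. Then the partitions defined by all the relations $\sim_v$ can be computed in $O(n^2)$ time.
\end{lemma}
\begin{proof}
For $i=1,2$, let $f_i(x)=|F_i(x)|$. Let $g_i(y)$ be the minimum of $f_i(x)$ over all $x$ with $(x,y)\in F_i$, or $n+1$ if there is no such $x$. As the sets $F_i(x)$ form a chain, $(x,y)\in F_i$ holds exactly when $f_i(x)\geq g_i(y)$. Define points of the plane by
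\[
P_x=\bigl(f_1(x)+\tfrac12,\ f_2(x)+\tfrac12\bigr),\qquad Q_y=\bigl(g_1(y),\ g_2(y)\bigr).
\]
Then $x\to y$ if and only if $P_x<Q_y$, meaning that $P_x$ is smaller in both coordinates.

For each $v$, compute the coordinatewise maximum $M_v$ of the points $P_x$ with $x\to v$. Then $y$ covers $v$ if and only if $y\to v$ and $M_v<Q_y$. So all the sets $X_v$ and $Y_v$ are found in $O(n^2)$ time. Also sort the $2n$ labelled points once by first coordinate. Ties occur only between two $P$-points or two $Q$-points, and we break them arbitrarily.

We show how to find the components of any $B[X,Y]$ in $O(n)$ time. Extract the sorted sublist of the points $P_x$ with $x\in X$ and $Q_y$ with $y\in Y$. We refer to the second coordinate as the height. The edges of $B[X,Y]$ are the pairs $PQ$ in which $P$ precedes $Q$ and has smaller height. The \emph{span} of such an edge is the part of the list from $P$ to $Q$, inclusive.

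Two edges $PQ$ and $P'Q'$ with intersecting spans lie in the same component. Indeed, both of $P,P'$ precede both of $Q,Q'$, so the lower of $P,P'$ is joined to both $Q$ and $Q'$.

Cut the list at each gap between consecutive entries that is crossed by no span. No edge joins different pieces. Within a piece, any two edges are linked by a sequence of edges in which consecutive spans intersect. So the non-isolated vertices of each piece form one component.

A gap is crossed exactly when the lowest $P$-point before it is lower than the highest $Q$-point after it. A $P$-point is non-isolated exactly when some later $Q$-point is higher, and a $Q$-point exactly when some earlier $P$-point is lower. Prefix minima and suffix maxima decide all these conditions in $O(n)$ time. Applying this to $B[X_v,Y_v]$ for every $v$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:quadratic}
In $O(n^2)$ time, one can decide whether a digraph is an interval nest digraph and construct a nest representation if it is.
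\end{theorem}
\begin{proof}
Check that the digraph is reflexive, and apply Theorem~\ref{thm:ms} to its non-arcs. Reject if either test fails. Otherwise apply Lemmas~\ref{lem:sweep} and~\ref{lem:rest}, and reject if an odd asteroid is found. Correctness follows from Theorem~\ref{thm:char}.
\end{proof}

\begin{remark}
Any deterministic recognition algorithm must read $\Omega(n^2)$ entries of the adjacency matrix in the worst case. Take the complete reflexive digraph and delete both arcs between two vertices $p$ and $q$. The result is an interval nest digraph. Deleting also both arcs between any two vertices outside $\{p,q\}$ creates an induced symmetric cycle of length four, which has no nest representation. So the algorithm must inspect each of these $\binom{n-2}{2}$ pairs.
\end{remark}

Given a representation of a reflexive interval digraph, a kernel (an independent absorbing set) and a minimum absorbing set can be computed in linear time~\cite{FHJ}. Theorem~\ref{thm:quadratic} supplies the representation.

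\begin{corollary}
A kernel and a minimum absorbing set of an interval nest digraph can be computed in $O(n^2)$ time from its adjacency matrix alone.
\end{corollary}

\section{Hardness results for larger classes}\label{sec:hard}

\subsection{Absorbing sets in DUF-digraphs}

\begin{theorem}\label{thm:duf}
Deciding whether a DUF-digraph has an absorbing set of size at most $k$ is NP-complete, and W[2]-hard with parameter $k$, even when a DUF-ordering is part of the input. This holds both for acyclic DUF-digraphs and for reflexive DUF-digraphs.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from {\sc Set Cover}: given a finite set $U$, a family $\mathcal F$ of subsets of $U$, and an integer $k$ with $1\leq k\leq|\mathcal F|$, decide whether at most $k$ members of $\mathcal F$ cover $U$. This problem is NP-complete, and W[2]-hard with parameter $k$~\cite{DF}.

We list the vertices of a digraph $G$ in order. First come the elements of $U$, then blocks $B_1,\dots,B_k$, and last a vertex $z$. The block $B_i$ consists of two \emph{guards} $w_i,w_i'$ followed by a \emph{set vertex} $(F,i)$ for each $F\in\mathcal F$. The arcs are as follows.
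\begin{itemize}
\item An element $u\in U$ has arcs to all later elements, to all guards, and to the set vertices $(F,i)$ with $u\in F$.
\item A guard of $B_i$ has arcs to the set vertices of $B_i$.
\item A set vertex has arcs to all later vertices.
\end{itemize}
All arcs point forward, so $G$ is acyclic.

To see that the ordering is a DUF-ordering, let $a<b<c$ with $a\to c$. If $b$ is a set vertex, then $b\to c$. If $a$ is a set vertex, then $a\to b$. Otherwise each of $a,b$ is an element or a guard. If $a$ is an element, then $a\to b$. If $a$ is a guard of $B_i$, then $c$ is a set vertex of $B_i$, so $b=w_i'$ and $b\to c$.

We claim that $G$ has an absorbing set of size at most $k+1$ if and only if $U$ has a cover by at most $k$ sets. If $F_1,\dots,F_k$ cover $U$, with repetitions allowed, then $\{z,(F_1,1),\dots,(F_k,k)\}$ is absorbing. Indeed, $z$ absorbs the set vertices, $(F_i,i)$ absorbs the guards of $B_i$, and each element is absorbed by a chosen set that contains it.

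Conversely, let $A$ be absorbing with $|A|\leq k+1$. The vertex $z$ has no out-neighbour, so $z\in A$. All out-neighbours of $w_i$ lie in $B_i$, so $A$ meets every block. Thus $A$ consists of $z$ and exactly one vertex of each block. The two guards of $B_i$ are non-adjacent, so the vertex of $A$ in $B_i$ must be a set vertex $(F_i,i)$. No element has an arc to $z$, and hence $F_1,\dots,F_k$ cover $U$.

The reduction takes polynomial time and changes the parameter from $k$ to $k+1$. Adding a loop at every vertex affects neither the ordering nor the absorbing sets, which gives the reflexive case.
\end{proof}

Reversing all arcs preserves DUF-orderings, so the same conclusions hold for minimum dominating sets.

\subsection{Recognition of reflexive interval digraphs}

A bipartite graph with parts $X,Y$ is an \emph{interval bigraph} if its vertices can be given intervals so that $x\in X$ and $y\in Y$ are adjacent exactly when their intervals meet.

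\begin{observation}\label{obs:bigraph}
The recognition problems for interval bigraphs, interval digraphs and reflexive interval digraphs reduce to each other in $O(n^2)$ time.
\end{observation}
\begin{proof}
By definition, $G$ is an interval digraph exactly when $B[V,V]$ is an interval bigraph, and reflexivity is easy to test. So it suffices to reduce the bigraph problem to the reflexive one.

Let $H$ be bipartite with parts $X,Y$. Let $G$ be the digraph on $X\cup Y$ that has all arcs and loops except the pairs $(x,y)\in X\times Y$ that are non-adjacent in $H$. In any interval representation of $G$, the intervals $S_x$ ($x\in X$) and $T_y$ ($y\in Y$) represent $H$. Conversely, given such intervals for $H$, take every $T_x$ and every $S_y$ to be one interval that contains them all. This represents $G$.
\end{proof}

In the last representation, one of the two intervals of each vertex contains the other. What makes the argument of Section~\ref{sec:char} work is that the containment has the same direction at all vertices.

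\section{Conclusion}\label{sec:conc}

Interval nest digraphs now have a forbidden structure characterization and an efficient recognition algorithm, as the other standard subclasses of reflexive interval digraphs do. We have not obtained an $O(n+m)$ time algorithm. Such an algorithm would have to avoid the pair graph, which has $\Theta(n^2)$ vertices even for sparse inputs. We also do not know whether odd asteroids of length three suffice in Theorem~\ref{thm:char}, and we have not determined the minimal forbidden induced subdigraphs. Finally, the reduction in Theorem~\ref{thm:duf} only separates optimum $k+1$ from larger values, so it leaves open how well {\sc Absorbing-Set} can be approximated on DUF-digraphs.

\begin{thebibliography}{99}

\bibitem{ABDP} A.~Alcantar, F.~Bonomo, G.~Dur\'an and N.~Pardal. A characterization of interval nest digraphs. arXiv:2603.08585, 2026.

\bibitem{BT} K.~P. Bogart and A.~N. Trenk. Bounded bitolerance digraphs. \emph{Discrete Math.}, 215:13--20, 2000.

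\bibitem{Cogis} O.~Cogis. On the Ferrers dimension of a digraph. \emph{Discrete Math.}, 38:47--52, 1982.

\bibitem{DFHH} S.~Das, M.~Francis, P.~Hell and J.~Huang. Recognition and characterization of chronological interval digraphs. \emph{Electron. J. Combin.}, 20(3), 2013.

\bibitem{DSRW} S.~Das, M.~Sen, A.~B. Roy and D.~B. West. Interval digraphs: an analogue of interval graphs. \emph{J. Graph Theory}, 13:189--202, 1989.

\bibitem{DF} R.~G. Downey and M.~R. Fellows. \emph{Parameterized Complexity}. Springer, 1999.

\bibitem{FHHR} T.~Feder, P.~Hell, J.~Huang and A.~Rafiey. Interval graphs, adjusted interval digraphs, and reflexive list homomorphisms. \emph{Discrete Appl. Math.}, 160:697--707, 2012.

\bibitem{FHJ} M.~C. Francis, P.~Hell and D.~Jacob. On the kernel and related problems in interval digraphs. arXiv:2107.08278, 2021.

\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

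\bibitem{HH} P.~Hell and J.~Huang. Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs. \emph{J. Graph Theory}, 20:361--374, 1995.

\bibitem{KS} D.~Kratsch and L.~Stewart. Domination on cocomparability graphs. \emph{SIAM J. Discrete Math.}, 6:400--417, 1993.

\bibitem{LB} C.~G. Lekkerkerker and J.~Ch. Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.}, 51:45--64, 1962.

\bibitem{MS} T.-H. Ma and J.~P. Spinrad. On the 2-chain subgraph cover and related problems. \emph{J. Algorithms}, 17:251--268, 1994.

\bibitem{McConnell} R.~M. McConnell. A certifying algorithm for the consecutive-ones property. In \emph{Proc. 15th ACM-SIAM Symposium on Discrete Algorithms}, 2004.

\bibitem{Muller} H.~M\"uller. Recognizing interval digraphs and interval bigraphs in polynomial time. \emph{Discrete Appl. Math.}, 78:189--205, 1997.

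\bibitem{Prisner89} E.~Prisner. A characterization of interval catch digraphs. \emph{Discrete Math.}, 73:285--289, 1989.

\bibitem{Prisner94} E.~Prisner. Algorithms for interval catch digraphs. \emph{Discrete Appl. Math.}, 51:147--157, 1994.

\bibitem{Rafiey} A.~Rafiey. Recognizing interval bigraphs by forbidden patterns. \emph{J. Graph Theory}, 100:504--529, 2022.

\bibitem{Takaoka} A.~Takaoka. A recognition algorithm for adjusted interval digraphs. \emph{Discrete Appl. Math.}, 294:253--256, 2021.

\end{thebibliography}
\end{document}
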